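# Fair clustering without violation: constant factors for two colours and for pairwise fairness, and near-linear hardness in general

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $P$ be a set of $n$ points in a metric space, partitioned into colours $P_1,\dots,P_m$. Points may share a location. A clustering opens at most $k$ centers in $P$ and assigns every point to one of them. Its $\ell_z$-cost is the $\ell_z$-norm of the assignment distances. The cases $z=\infty,1,2$ correspond to $k$-center, $k$-median and $k$-means.

We consider the two standard constraints on every cluster $C$.

* **Representation fairness:** $\alpha_h|C|\le |C\cap P_h|\le\beta_h|C|$ for all $h$.
* **Pairwise fairness:** $|C\cap P_h|\le t\,|C\cap P_{h'}|$ for all $h,h'$.

The bounds are rational and part of the input. Both constraints are closed under disjoint unions, so an instance is feasible exactly when $P$ is fair. We assume this throughout. The question is how well the cost can be approximated in polynomial time **without violating the constraint**.

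### Previous results

* For two colours and **integer** $t$, Chierichetti et al. [1] give a 4-approximation for $k$-center.
* For $\alpha_h=\beta_h$, Rösner and Schmidt [2] give a 14-approximation for $k$-center. Bercea et al. [3] improve this to 5.
* For general intervals, the known constant factors either violate the bounds additively [3, 4] or take time exponential in $k$ [5]. See [10] for a 2026 account. The natural LP has integrality gap $\Omega(n)$, and fair assignment to given centers is NP-hard to approximate below 3 [3].
* Dai, Makarychev and Vakilian [6] give an $O(\log k)$-approximation for $k$-median in time $n^{O(m)}$. They call the best polynomial-time approximation for representation fairness one of the main open questions in the area.
* For pairwise fair $k$-center with any $m$, Bandyapadhyay et al. [7] obtain a constant factor for **integer** $t$. For non-integer $t$, their LP has gap $\Omega(k)$, even with two colours.
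* Vakilian [9] recently gave a polynomial-time $O(\log k)$-approximation for pairwise fair $k$-median, and left open whether the approach extends to representation fairness. Hardness $n^{1-\varepsilon}$ is known for pairwise fairness with *overlapping* colours [8].

### New results

**Theorem 1.** Representation fair $k$-center with two colours and arbitrary bounds has a polynomial-time 75-approximation. The factor is 25 if the permitted interval for the first colour's share contains $0$, $1/2$ or $1$. This includes every instance of the model in [1].

**Theorem 2.** Pairwise fair $k$-center has a polynomial-time 267-approximation for any number of colours and any rational $t\ge1$.

**Theorem 3.** Fix $\varepsilon>0$ and $z\in[1,\infty]$. If $m$ is part of the input, representation fair clustering is NP-hard to approximate within $n^{1-\varepsilon}$ in $\ell_z$-cost. This holds with disjoint colours, on the real line, and under the four-fifths rule
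$$\alpha_h=\tfrac45\,|P_h|/n,\qquad \beta_h=\min\{1,\tfrac54\,|P_h|/n\}.$$

For $k$-center a factor $n$ is trivial (Section 2), so the exponent is optimal. Theorem 3 shows that the violations in [3, 4] and the superpolynomial time in [6] are unavoidable unless P = NP. The last result shows that this degree of hardness requires many colours.

**Theorem 4.** If $0<\alpha_h\le\beta_h\le\kappa\alpha_h$ for all $h$, representation fair $k$-center has an $O(\kappa\log^6 n)$-approximation in time $n^{O(m)}$.

The constants are not optimized. I do not settle whether representation fair $k$-center has a constant factor for each fixed $m\ge3$.

### The idea

Rösner and Schmidt [2] enforce lower bounds on cluster sizes by a loop. They try to repair a clustering with a maximum flow. If this fails, the minimum cut exposes a region that the optimum clusters more efficiently, and they recluster that region from scratch. Each round makes progress, and radii do not accumulate.

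We run this loop with a different measure of progress. A cluster with $s$ blue points can accommodate $\lfloor ts\rfloor$ red points, and these floors are what the LP misses. A failed flow exposes a region where the optimum has a larger value of $\sum\lfloor ts\rfloor$. The new ingredient is a reclustering routine that matches the optimum for *any* superadditive function of the cluster sizes. Theorem 3 uses the same floors, with a different slope for each colour, to encode vertex cover.

## 2. Preliminaries

For the algorithms, fix an optimal solution and let $\tau$ be its radius. We try every pairwise distance as $\tau$, abandon a guess if a step fails, and return the best fair solution found. Write $\mathrm{Ball}(c,r)$ for the closed ball.

**(A) Merging.** Suppose $P$ is partitioned into any number of fair sets, each within distance $\rho$ of an *anchor* in $P$. A maximal set of points at pairwise distance more than $2\tau$ has size at most $k$. Sending each fair set to the point of this set nearest its anchor gives a solution of radius $\rho+2\tau$.

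**(B) Components.** Join points at distance at most $\tau$. Each optimal cluster lies, with its center, in one component. So the components are fair and there are at most $k$ of them, which gives the trivial factor $n$. We construct the partition for (A) in each component separately, and henceforth assume that $P$ is connected.

**(C) Nets.** For every $r\ge0$ we can find an *$r$-net* $W\subseteq P$. Its points are more than $r$ apart, every point is within $r$ of $W$, and $W$ carries a rooted tree with edges of length at most $r+\tau$.

To construct it, start with any point. While some point is farther than $r$ from $W$, connectivity gives one at distance in $(r,r+\tau]$. Add it as a child of its nearest net point.

**(D) Carrying.** Given numbers $\mu_w\ge0$ on a rooted tree, let $\theta_w$ be the fractional part of their sum over the subtree of $w$. Let each $w$ pass $\theta_w$ to its parent, with the root discarding its amount. Every node then holds an integer greater than $-1$, hence a nonnegative integer.

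Steps (C) and (D) go back to Khuller and Sussmann [11].

## 3. Flow or regroup

Items in this section are located at points of $P$, possibly several at one point. A set of items is *$\sigma$-small* if it lies in $\mathrm{Ball}(c,\sigma)$ for some $c\in P$.

Let $F:\mathbb Z_{\ge0}\to\mathbb Z_{\ge0}$ be efficiently computable, polynomially bounded and superadditive: $F(a+b)\ge F(a)+F(b)$.

**Lemma 5 (regrouping).** Given items $Q$ and $\sigma\ge0$, we can partition $Q$ in polynomial time into groups, each within $21\sigma$ of an anchor in $P$, such that
$$\sum_{\text{groups }G}F(|G|)\ \ge\ \sum_{O\in\mathcal O}F(|O|)$$
for every family $\mathcal O$ of disjoint $\sigma$-small subsets of $Q$.

*Proof.* **Hubs.** Let $g(c)=|Q\cap\mathrm{Ball}(c,\sigma)|$. Scan $P$ by non-increasing $g$. Make a point a *hub* if it is more than $6\sigma$ from all earlier hubs. Every $c\in P$ then has a hub $w$ within $6\sigma$ with $g(w)\ge g(c)$.

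The *core* of a hub $v$ is $Q\cap\mathrm{Ball}(v,\sigma)$. Its *zone* is $Z_v=Q\cap\mathrm{Ball}(v,3\sigma)$. Zones are disjoint. Initially give $Z_v$ to $v$, and give each remaining item to the earliest hub within $7\sigma$ of it. Let $\nu(v)$ be the earliest hub within $10\sigma$ of $v$, possibly $v$ itself.

**A forest.** Insert the hubs in order into a forest $T$. Join a new hub $v$, by one edge of length at most $20\sigma$, to each existing tree for which this is possible. If $\nu(v)\ne v$, use the edge $v\nu(v)$ for the tree containing $\nu(v)$. Finally, root each tree arbitrarily.

Two hubs within $20\sigma$ are connected as soon as both are inserted. Hence:

> (∗) If $d(v,w)\le20\sigma$, every hub on the $v$–$w$ path in $T$ has $g\ge\min\{g(v),g(w)\}$.

**The algorithm.** A *plan* chooses two integers for each hub $v$:

* $a_v\in[0,|Z_v|-g(v)]$, with $a_v=0$ if $\nu(v)=v$. This many non-core items of $Z_v$ move to $\nu(v)$.
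* $b_v\in[0,g(v)]$, with $b_v=0$ at roots. This many core items of $v$ move to its parent.

Each item moves at most once, and ends within $\max\{7,\,3+10,\,1+20\}\sigma=21\sigma$ of its hub. Let $s_v$ be the final number of items at $v$.

Each variable belongs to an edge of $T$, and $s_v$ is a constant plus a signed sum of the variables on the edges at $v$. So dynamic programming finds a plan maximizing $\sum_vF(s_v)$. For each $v$ and each value of the variables on its parent edge, store the best value of its subtree. Combine the children one at a time, keeping track of their net contribution to $s_v$.

**A good plan exists.** Add singletons so that $\mathcal O$ partitions $Q$, and call its members *pieces*. A piece meeting the core of $v$ lies in $Z_v$. *Freeze* it at $v$. All core items are now frozen.

Represent each unfrozen item by a token. Place the token at $\nu(v)$ if the item lies in $Z_v$, and at the item's initial hub otherwise. This defines admissible values $a_v$.

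Let $T_j$ be the subforest induced by the hubs with $g\ge j$. We maintain the following invariant:

> The tokens of each unfrozen piece $O$ lie in one component of $T_{|O|}$.

To see that it holds initially, let $O\subseteq\mathrm{Ball}(c,\sigma)$. Take a hub $w$ within $6\sigma$ of $c$ with $g(w)\ge|O|$, and let $x\in O$.

* If $x\in Z_v$, then $d(v,w)\le10\sigma$. So $\nu(v)$ is no later than $w$, and is within $20\sigma$ of $w$.
* If $x$ is in no zone, then $d(x,w)\le7\sigma$. So its hub is no later than $w$, and is within $14\sigma$ of $w$.

In both cases (∗) puts the token in the component of $w$.

Now take a non-root leaf $v$. Call a piece *split* if it has tokens both at $v$ and elsewhere. Suppose $O,O'$ are both split, with $|O|\le|O'|$. Exchange the memberships of a token of $O$ at $v$ and a token of $O'$ elsewhere. No token moves and no piece changes size. The invariant survives, because the component of $v$ in $T_{|O'|}$ is contained in its component in $T_{|O|}$. Repeat until one of the two pieces is no longer split.

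Eventually at most one piece $O$ is split. Its component contains $v$ and the parent of $v$. Move its tokens at $v$ to the parent, and let $b_v$ be their number. Then $b_v\le|O|\le g(v)$. If no piece is split, set $b_v=0$. Freeze the pieces lying wholly at $v$, and delete $v$ from the forest. The invariant still holds.

When only roots remain, every piece lies at a single hub. Thus, for this plan, each $s_v$ is a sum of piece sizes, with each piece used once. Superadditivity finishes the proof. ∎

The tokens only certify the counts $s_v$. They may travel far, but the actual items move at most once.

**Lemma 6 (flow or regroup).** Let $H$ be a set of *hosts*, and let $Y_1,\dots,Y_\ell$ be sets of *guests*. Let $a\ge0$ be an integer with $F(s)\ge as$ for all $s$. Suppose that:

1. For each $j$, every host can be given $a$ guests of $Y_j$ within distance $\delta$, with no guest used twice.
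2. There exist disjoint $\sigma$-small sets $H_i\subseteq H$ and partitions $Y_j=\bigcup_iY_{ji}$ such that $|Y_{ji}|\le F(|H_i|)$, and every guest in $Y_{ji}$ is within $\delta$ of every host in $H_i$.

Then in polynomial time we can partition $H$ into groups and assign all guests to groups. Each group $G$ receives between $a|G|$ and $F(|G|)$ guests from every $Y_j$. Its hosts and guests lie within $21\sigma+\delta$ of an anchor.

*Proof.* Maintain a partition of $H$ into groups, each within $21\sigma$ of an anchor, starting with singletons. A guest is *adjacent* to a group if it is within $\delta$ of one of its hosts. For each $j$, test by maximum flow whether $Y_j$ can be assigned to adjacent groups with capacities $F(|G|)$.

If a test fails, the minimum cut gives $S\subseteq Y_j$ whose family $\mathcal G$ of adjacent groups satisfies $\sum_{G\in\mathcal G}F(|G|)<|S|$. Let $Q$ be the union of $\mathcal G$. If $Y_{ji}$ meets $S$, then $H_i\subseteq Q$. Therefore
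$$\sum_{i:\,H_i\subseteq Q}F(|H_i|)\ \ge\ |S|\ >\ \sum_{G\in\mathcal G}F(|G|).$$
Replace $\mathcal G$ by the partition of $Q$ from Lemma 5. The sum of $F(|G|)$ over all groups strictly increases. It is an integer bounded by $F(|H|)$, so after polynomially many rounds all tests succeed.

For each $j$, condition 1 gives a flow sending exactly $a|G|$ guests to each group $G$. Augment it to a maximum flow, which assigns all of $Y_j$. Simple augmenting paths never reduce the flow on an arc into the sink, so the lower bounds are preserved. ∎

## 4. Two colours: proof of Theorem 1

Let $R$ and $B$ be the red and blue points. The constraints say that the red share lies in an interval $[\alpha,\beta]$. Round its endpoints inward to fractions with denominator at most $n$. This does not change which subsets are fair.

If $[\alpha,\beta]=[0,1]$, apply (A) to singletons. If $\alpha=0$ and $\beta<1$, apply Lemma 6 with hosts $B$, guests $R$, and
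$$a=0,\qquad F(s)=\lfloor s\beta/(1-\beta)\rfloor,\qquad \sigma=\tau,\qquad\delta=2\tau.$$
The optimal clusters witness condition 2. We get fair sets of radius $23\tau$, and (A) gives $25\tau$. The case $\beta=1$ is symmetric.

Now let $0<\alpha\le\beta<1$. The fair count vectors are the integer points of a cone
$$\mathcal K=\{(r,b)\in\mathbb R^2_{\ge0}:\lambda b\le r\le\Lambda b\},\qquad 1/n\le\lambda\le\Lambda\le n.$$

### The smallest fair vector

The nonzero integer points of $\mathcal K$ are closed under coordinatewise minimum. Indeed, if $r\le r'$ and $b\ge b'$, then $r/b\le r/b'\le r'/b'$. So one of them, $u=(p,q)$, is coordinatewise at most all the others. We have $1\le p,q\le n$ and $\gcd(p,q)=1$.

Define
$$\chi(r,b)=qr-pb,\qquad F(s)=ps+\max\{\chi(r,b):(r,b)\in\mathcal K\cap\mathbb Z^2,\ b\le s\}.$$
Then $F$ is superadditive and polynomially bounded, and $F(s)\ge ps$. Every fair vector $(r,b)$ satisfies $qr\le F(b)$.

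**Lemma 7.** If $s\ge0$ and $j$ are integers with $ps\le j\le F(s)$, then $(j/q,\,s)=y+\mu u$ for some $y\in\mathcal K\cap\mathbb Z^2$ and real $\mu\ge0$.

*Proof.* Put $x=(j/q,s)$ and $c=\chi(x)=j-ps$. If $c=0$, take $y=0$. Otherwise let $y^*$ attain the maximum defining $F(s)$, and put $\xi=c/\chi(y^*)\in(0,1]$.

Since $\gcd(p,q)=1$, the line $\chi=c$ contains integer points spaced by $u$. Hence $y=\xi y^*+\theta u$ is integral for some $\theta\in[0,1)$. It lies in $\mathcal K$. The vector
$$y^*-y+u=(1-\xi)y^*+(1-\theta)u$$
is a nonzero integer point of $\mathcal K$, so it is at least $u$. Thus $y\le y^*$, and the blue coordinate of $y$ is at most $s$. As $\chi(x-y)=0$, the vector $x-y$ is a nonnegative multiple of $u$. ∎

### Step 1: separate the two bounds

We use a Dulmage–Mendelsohn type decomposition. Give each red point supply $q$ and each blue point capacity $p$. Add uncapacitated arcs from red to blue points within distance $2\tau$. Compute an integral maximum flow and a minimum cut, with source side $R_1\cup B_1$ and sink side $R_2\cup B_2$. Then:

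* No point of $R_1$ is within $2\tau$ of $B_2$.
* Every point of $B_1$ receives $p$ units, all from $R_1$.
* Every point of $R_2$ sends $q$ units, all to $B_2$.

### Step 2: flow or regroup on each side

Take $B_1$ as the hosts. Split each point of $R_1$ into $q$ guests, each representing $1/q$ of it. Apply Lemma 6 with $F$ as above, $a=p$, $\sigma=\tau$ and $\delta=2\tau$.

The flow from Step 1 gives condition 1. An optimal cluster meeting $R_1$ has all its blue points in $B_1$, and its vector satisfies $qr\le F(b)$. These clusters give condition 2.

Do the same on $R_2\cup B_2$ with the colours exchanged. Now $P$ is fractionally partitioned into sets, each within $23\tau$ of an anchor. By Lemma 7, each has count vector $y+\mu u$ with $y\in\mathcal K\cap\mathbb Z^2$ and $\mu\ge0$.

If $1/2\in[\alpha,\beta]$, then $u=(1,1)$ and no point was split. The sets are already fair, and (A) gives $25\tau$.

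### Step 3: round the multiples of $u$

Take a $50\tau$-net $W$. Send each set to the net point nearest its anchor, so that all assignment distances are at most $73\tau$. Each $w\in W$ gets a vector $y_w+\mu_wu$ of the same form. The total is integral and $\gcd(p,q)=1$, so $\sum_w\mu_w$ is an integer.

Every point of $\mathrm{Ball}(w,2\tau)$ is assigned entirely to $w$, because any set holding part of it has its anchor within $25\tau$ of $w$. This ball contains the optimal cluster of $w$, and hence at least $p$ red and $q$ blue points.

Apply (D) to the $\mu_w$. To pass $\theta_wu$ to the parent, reassign a $\theta_w$ fraction of each of these $p+q$ points. Their new distance is at most $53\tau$. The root discards nothing.

Every net point now has a count vector in $\mathcal K\cap\mathbb Z^2$. By integrality of bipartite flows, applied to each colour, there is an integral assignment with the same vectors and distances at most $73\tau$. Step (A) gives $75\tau$. ∎

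## 5. Pairwise fairness: proof of Theorem 2

We may assume $t\le n$. Let $F(s)=\lfloor ts\rfloor$. As in [8, 9], we use that a set is fair if all its colour counts lie in a common window $[s,F(s)]$. We construct virtual hosts, each backed by one point of every colour.

A *tuple* is a $\tau$-small set with exactly one point of each colour. For each optimal cluster $O$, let $s_O=\min_h|O\cap P_h|\ge1$, and fix $s_O$ disjoint *optimal tuples* in $O$. Note that $|O\cap P_h|\le F(s_O)$ for all $h$.

Solve the following packing LP, with variables $y_c\ge0$ for $c\in P$ and $x_{vc}\ge0$ for $d(v,c)\le\tau$:
$$\max\sum_cy_c\quad\text{subject to}\quad \sum_{v\in P_h}x_{vc}=y_c\ \ \forall c,h,\qquad \sum_cx_{vc}\le1\ \ \forall v.$$
For every family $\mathcal A$ of disjoint tuples, an optimal LP solution satisfies
$$\sum_{c:\ d(c,\bigcup\mathcal A)\le\tau}y_c\ \ge\ |\mathcal A|.\tag{1}$$
Otherwise we could zero all variables of these $c$, which frees every point of $\bigcup\mathcal A$, and insert $\mathcal A$ to get a larger value.

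Take a $6\tau$-net $W$, and send each mass $y_c$ to its nearest net point. For $w\in W$, the ball $\mathrm{Ball}(w,2\tau)$ contains a tuple. By (1), $\mathrm{Ball}(w,3\tau)$ has mass at least 1, all of which is sent to $w$. Apply (D), taking the amount $\theta_w$ from this mass.

All retained mass ends within $10\tau$ of its origin, less than one unit is discarded, and each net point holds an integer amount. Place that many hosts there. We verify the hypotheses of Lemma 6 with $Y_h=P_h$, $a=1$, $\sigma=12\tau$ and $\delta=13\tau$.

*Condition 1.* Move the $x_{vc}$ in proportion with $y_c$. For each colour, this gives a fractional matching that saturates the hosts and uses distances at most $11\tau$. So an integral matching exists.

*Condition 2.* Join an optimal tuple to every host within $12\tau$ of its optimal center. For a family $\mathcal A$ of optimal tuples, all retained mass counted in (1) ends at hosts joined to $\mathcal A$. So $\mathcal A$ has more than $|\mathcal A|-1$ neighbours, hence at least $|\mathcal A|$. By Hall's theorem, the optimal tuples can be matched to distinct hosts.

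Let $H_O$ be the $s_O$ hosts matched to the tuples of $O$. These sets are disjoint and $12\tau$-small, and every point of $O$ is within $13\tau$ of every host in $H_O$. The sets $O\cap P_h$ give the required partitions.

Lemma 6 assigns to each group $G$ between $|G|$ and $\lfloor t|G|\rfloor$ points of every colour. The resulting sets are fair and have radius at most $(21\cdot12+13)\tau=265\tau$. Step (A) gives $267\tau$. ∎

## 6. Hardness: proof of Theorem 3

Vertex cover is NP-hard in graphs of maximum degree 3 [12]. Take such a graph with vertices $1,\dots,N$, edge set $E\neq\emptyset$ and budget $1\le K\le N$.

Assign the first $|E|$ primes to the edges, writing $\pi_e$ for the prime of $e$. Let $\Pi$ be the largest, so $|E|<\Pi\le N^{O(1)}$. Put $A_v=\prod_{e\ni v}\pi_e\le\Pi^3$. For an integer $D\ge2$, define
$$q=20N\Pi,\qquad W=q(ND+1)+K,\qquad M=q^2W,$$
$$s_v=M(A_v-1/q),\qquad c_{ev}=\lceil A_v/\pi_e\rceil-1.$$
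Each $s_v$ is a positive multiple of $q$. Since $\pi_e$ divides $A_v$ exactly when $v\in e$,
$$c_{ev}\le\frac{A_v-1/q}{\pi_e},\qquad \frac{A_v}{\pi_e}=c_{ev}+1\ \text{ if }v\in e,\qquad \frac{A_v}{\pi_e}\le c_{ev}+1-\frac1\Pi\ \text{ if }v\notin e.\tag{2}$$

### The instance

The colours are a *guard* colour $g$, one colour for each edge, and a *filler* colour. The main part $P_0$ consists of the following points.

* At each position $1,\dots,ND$ there is a *standard block* of $q$ points: one guard, one point of each edge colour, and fillers.
* At position $0$ there is a block of $q+K$ points: one guard, two points of each edge colour, and fillers.
* At position $vD$ there is also a *pile* of $s_v$ points: $s_v/q$ guards, $s_v/q+c_{ev}$ points of each edge colour $e$, and fillers.

The piles are well defined because $c_{ev}\le s_v/q$ and $|E|+1\le q/20$. The blocks contain $W$ points in total. Write $n_0=|P_0|=qJ+K$. Then $P_0$ has $J$ guards and $J+1+\sum_vc_{ev}$ points of colour $e$.

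The intended upper bounds are
$$b_g=\frac1q,\qquad b_e=\frac1q+\frac1{M\pi_e}.$$
To obtain them from the four-fifths rule, add *padding* at position $-DW$. Choose it so that there are $n=5q\Pi n_0$ points in all, with $\lceil 4b_hn/5\rceil$ of each non-filler colour $h$. With $\eta=5/(4n)=1/(4q\Pi n_0)$, these colours have
$$b_h\le\beta_h\le b_h+\eta\le\frac5{4q},\qquad \alpha_h\le\frac4{5q}.$$

The filler's overall share is at least $19/20$, so its interval contains $[4/5,1]$. Its constraints therefore follow from the other colours' upper bounds.

Every colour has at least $8n_0$ points overall. Removing $P_0$ thus changes each share by a factor in $[7/8,8/7]$, so the padding exists and is fair by itself. Set $k=ND+2$, one center for each occupied position.

### A vertex cover gives cost at most $W^{1/z}$

Take a cover $U$ of size exactly $K$, and assign each edge to an endpoint in $U$. The padding forms one cluster. The other clusters have the following counts.

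* At a position without a pile, use the counts of a standard block.
* At $vD$, start with the counts of the pile plus a standard block. Add one point of colour $e$ for each edge assigned to $v$. Adjust the fillers so that the size is $s_v+q+1$ if $v\in U$, and $s_v+q$ otherwise.

These counts sum to those of $P_0$. Each non-filler share is at least $1/(q+1)\ge4/(5q)$, and the guard share is at most $1/q$.

At $vD$, colour $e$ has $s_v/q+1+c_{ev}$ points, plus one if $e$ is assigned to $v$. Without the extra point, the first inequality of (2) gives the upper bound. With it, we have $v\in U\cap e$, and
$$b_e(s_v+q+1)\ \ge\ \frac{s_v}q+1+\frac1q+\frac{A_v-1/q}{\pi_e}\ \ge\ \frac{s_v}q+2+c_{ev}.$$
So all clusters are fair.

To realize these counts, the net transfer across a unit gap is at most one point of each edge colour, always rightward, and at most $|E|+K$ fillers. Every block has a point of each edge colour and at least $2(|E|+K)$ fillers. It can therefore supply its outgoing transfers from its own points. At most $W$ points are at distance 1 from their centers, and all others are at distance 0.

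### Cost below $(D/2)W^{1/z}$ gives a vertex cover

Here we allow any number of centers, anywhere on the line. No cluster mixes padding with $P_0$, since that costs at least $DW/2$. Also, fewer than $W$ points are at distance $D/2$ or more from their centers.

Let $C_v$ be the union of the clusters in $P_0$ whose center has $vD$ as its nearest pile position, breaking ties arbitrarily. Each $C_v$ is fair. It contains at most $W$ block points and fewer than $W$ points of other piles. Hence
$$|C_v|\le s_v+2W\le M\left(A_v-\frac1{2q}\right).$$

Write $|C_v|=qj_v+t_v$ with $0\le t_v<q$. The number of guards in $C_v$ is at most $j_v+t_v/q+\eta n_0<j_v+1$. Thus $\sum_vj_v\ge J$. Since $n_0=qJ+K$ and $K<q$, we get
$$\sum_vj_v=J,\qquad\sum_vt_v=K.$$

The number of points of colour $e$ in $C_v$ is at most
$$j_v+\frac{t_v}q+\frac{A_v-1/(2q)}{\pi_e}+\eta n_0\ <\ j_v+\frac{t_v}q+\frac{A_v}{\pi_e}.$$
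We have $t_v/q\le1/\Pi$. So by (2), this number is at most $j_v+c_{ev}$ unless $v\in e$ and $t_v\ge1$.

But colour $e$ has $J+1+\sum_vc_{ev}$ points in $P_0$. Some endpoint of $e$ therefore has $t_v\ge1$. Hence $\{v:t_v\ge1\}$ is a vertex cover of size at most $K$.

The gap is $D/2$, and $n\le N^{O(1)}D$. Taking $D$ to be a sufficiently large polynomial in $N$ gives $D/2>n^{1-\varepsilon}$. ∎

The same proof works if all lower bounds are dropped, if the centers are given, or if the algorithm may open extra centers. For the $k$-means sum of squares it gives hardness $n^{2-\varepsilon}$.

## 7. A fixed number of colours: proof of Theorem 4

We use two published constructions, both computable in polynomial time.

* **Sparse covers [13].** For every $r$ there is a family $\mathcal X$ of at most $n$ subsets of $P$, each of diameter $O(r\log n)$. Every ball of radius $r$ lies in one of them, and every point lies in at most $\Delta=O(\log n)$ of them.
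* **Tree cut approximators [14].** Every connected graph with node set $V$ has a laminar family $\mathcal L$, containing $V$ and the singletons, with the following property. If $f\in\mathbb R^V$ satisfies $|f(S)|\le|\partial S|$ for all $S\in\mathcal L$, then $|f(S)|\le\gamma|\partial S|$ for all $S\subseteq V$. Here $\partial S$ is the edge boundary and $\gamma=O(\log^3|V|)$.

For each colour $h$, use a flow to move its points fractionally, by at most $2\tau$, so that every $v\in P$ holds an amount $\rho_h(v)\in[\alpha_h,\beta_h]$. Such a flow exists: spread the points of each optimal cluster evenly over that cluster.

Take a sparse cover with $r=3\tau$. Form its incidence graph on $V=P\cup\mathcal X$, which is connected by (B), and compute $\mathcal L$. We seek fair integer vectors $y(X)$ for $X\in\mathcal X$ such that
$$|y_h(S\cap\mathcal X)-\rho_h(S\cap P)|\le\beta_h|\partial S|\qquad\text{for all }S\in\mathcal L\text{ and all }h.\tag{3}$$

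Such vectors exist. Assign each optimal cluster, with center $c$, to a set $X\supseteq\mathrm{Ball}(c,3\tau)$. Its spread mass reaches $X$ along single edges, and each edge carries at most $\beta_h$ of colour $h$ in total. Dynamic programming over $\mathcal L$ finds a solution of (3) in time $n^{O(m)}$. As in [6], the state is the total count vector of a subtree.

It remains to realize $y$ by an assignment. Put $C=\kappa\gamma\Delta$ and $L=\lceil C\ln n\rceil+2$. Fix a colour $h$ and $\mathcal A\subseteq\mathcal X$. Let $S_i$ be the nodes within graph distance $2i$ of $\mathcal A$. Let $n_i$ count the points at graph distance exactly $2i+1$, and put $N_i=\sum_{j=i}^{L-1}n_j$.

Some $i<L$ has $Cn_i\le N_i$. Otherwise $1\le N_{L-1}\le n(1-1/C)^{L-1}<1$. For this $i$, use $|\partial S_i|\le\Delta n_i$ and (3) to get
$$y_h(\mathcal A)\le\rho_h(S_i\cap P)+\gamma\beta_h\Delta n_i\le\rho_h(S_i\cap P)+\alpha_hN_i\le\rho_h(S_L\cap P).$$

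The last quantity is at most the number of points of colour $h$ within distance $O(L\tau\log n)$ of $\bigcup\mathcal A$. By Hall's theorem, every $X$ can receive exactly $y_h(X)$ points of colour $h$ within that distance. Condition (3) for $S=V$ shows that all points are used. Step (A) gives radius $O(\kappa\tau\log^6n)$. ∎
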